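\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\norm}[1]{\| #1 \|}
\newcommand{\Ind}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{The exact complexity of recognizing Lebesgue spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

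\begin{abstract}
The index set of the Lebesgue spaces is shown to be $d$-$\Sigma_2^0$-complete, which answers a question of Brown, McNicholl, and Melnikov. We also characterize the Lebesgue spaces by a law on pairs of vectors together with one forbidden subspace, and we determine the complexity of their isometric isomorphism problem when the exponent is not given.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

This paper concerns two ways of asking what sets the Lebesgue spaces apart from other Banach spaces. The first comes from computable structure theory \cite{GK} and asks for the position of their index set in the arithmetical hierarchy. The second comes from the isometric theory of Banach spaces \cite{Lacey} and asks for a local law that characterizes them. Throughout, the field of scalars $\F$ is $\R$ or $\C$. An \emph{$L^p$ space} is a Banach space that is isometrically isomorphic to $L^p(\Omega)$ for a measure space $\Omega$, and a \emph{Lebesgue space} is an $L^p$ space for some $p \in [1,\infty)$.

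\subsection{Index sets of Lebesgue spaces}

Let $I_{Leb}$ be the set of indices of computable presentations of Lebesgue spaces. Brown, McNicholl, and Melnikov \cite{BMM} proved that $I_{Leb}$ is $\Pi_3^0$. For a fixed computable $p$ they obtained exact results: the index set of the $L^p$ spaces is $\Pi_2^0$-complete, and if $p \neq 2$ the isometric isomorphism problem for these spaces is co-$3$-$\Sigma_3^0$-complete. They asked whether their bound on $I_{Leb}$ is tight, and they identified the recovery of the exponent as the obstacle.

Later work confirmed that the exponent is hard to recover. McNicholl \cite{McNexp} showed that no algorithm computes it from an index, even if it is known to lie in a given open subinterval of $[1,2]$. Xie and Zhao \cite{XZ} recently showed that it need not be computable at all, since $L^p[0,1]$ is computably presentable for every right-c.e.\ $p \in (1,2)$. The bound $\Pi_3^0$, which is also the one recorded in \cite{XZ}, appears to be the best known.

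\subsection{Local characterizations}

By the theorem of Jordan and von Neumann \cite{JvN}, a Banach space is a Hilbert space as soon as any two of its vectors lie in a Hilbert subspace. For other fixed exponents there is a characterization that goes back to Lindenstrauss and Pe{\l}czy\'nski \cite{LP}: a space is an $L^p$ space if each of its finite-dimensional subspaces lies in almost isometric copies of spaces $\ell^p_n$. Sipo\c{s} \cite{Sipos} used this to axiomatize the $L^p$ spaces. C\'uth, Dole\v{z}al, Doucha, and Kurka \cite{CDDK2} used it to show that they form a $G_\delta$ set in a Polish space of Banach spaces. These results fix $p$ and involve arbitrarily many vectors. In \cite{BMM} it is asked whether the Lebesgue spaces obey a characteristic law resembling the parallelogram law, and the existence of a formal disintegration is offered as one answer.

\subsection{The results}

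A set is \emph{$d$-$\Sigma_2^0$} if it is the intersection of a $\Sigma_2^0$ set and a $\Pi_2^0$ set. Our first theorem settles the complexity of $I_{Leb}$.

\begin{maintheorem}\label{mthm:index}
The set $I_{Leb}$ is $d$-$\Sigma_2^0$-complete.
\end{maintheorem}

Thus the bound $\Pi_3^0$ is not tight, but it cannot be lowered to $\Pi_2^0$. The excess over $\Pi_2^0$ is not caused by the exponents below $2$: it disappears under any rational upper bound on $p$ (Theorem \ref{thm:names}). Its cause is that an approximation to the exponent can escape to infinity. The following terms describe the two halves of the upper bound.

\begin{definition}\label{def:cover}
Let $\B$ be a Banach space, let $\epsilon > 0$, and let $1 \leq p < \infty$.
\begin{enumerate}
\item A linear map $T$ from a finite-dimensional normed space into $\B$ is an \emph{$\epsilon$-embedding} if $2^{-\epsilon} < \norm{Ta} < 2^{\epsilon}$ for every unit vector $a$.
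\item A finite set $F \subseteq \B$ is \emph{$(p,\epsilon)$-covered} if there are $n \geq 0$ and an $\epsilon$-embedding $T : \ell^p_n \to \B$ so that $\dist(x, \ran T) < \epsilon$ for all $x \in F$.
\item Let $\kappa = 3$ if $\F = \R$, and let $\kappa = 2$ if $\F = \C$. We call $\B$ \emph{cube-free} if, for some $\epsilon > 0$, there is no $\epsilon$-embedding of $\ell^\infty_\kappa$ into $\B$.
\end{enumerate}
\end{definition}

For Main Theorem \ref{mthm:index} it is enough to know that a cube-free space is a Lebesgue space when all of its finite subsets can be covered, with exponents that may vary. Our second theorem says that pairs suffice. It does not assume separability.

\begin{maintheorem}\label{mthm:law}
A Banach space $\B$ is a Lebesgue space if and only if it is cube-free and, for all $x,y \in \B$ and $\epsilon > 0$, the set $\{x,y\}$ is $(p,\epsilon)$-covered for some $p$.
\end{maintheorem}

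Here $p$ may depend on $x$, $y$, and $\epsilon$. The number of vectors is optimal, since a single vector can always be covered, and $c_0$ shows that cube-freeness cannot be omitted. As a consequence we extend the Jordan--von Neumann theorem to every $p \in (1,\infty)$: a Banach space is an $L^p$ space as soon as any two of its vectors lie in an $L^p$ subspace (Corollary \ref{cor:JvN}).

Finally, we remove the hypotheses on the exponent from the other two main theorems of \cite{BMM}.

\begin{maintheorem}\label{mthm:isom}\
\begin{enumerate}
\item For every real $p \geq 1$, computable or not, the index set of the $L^p$ spaces is $\Pi_2^0$-complete.
\item The set of pairs of indices of isometrically isomorphic Lebesgue spaces is co-$3$-$\Sigma_3^0$-complete.
\end{enumerate}
\end{maintheorem}

Sections \ref{sec:back} and \ref{sec:prelim} contain background and preliminaries. The three main theorems are proved in Sections \ref{sec:index}, \ref{sec:law}, and \ref{sec:isom}. The complexity results do not depend on Section \ref{sec:law}.

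\section{Background}\label{sec:back}

\subsection{Background from functional analysis}

We refer to \cite{Heinrich} for ultraproducts, and we write $\B_\U$ for the ultrapower of $\B$ by $\U$. Suppose $x_1, \ldots, x_n \in \B_\U$ and $x_j$ is represented by $(x_{j,i})_i$. Then $\norm{\sum_j a_j x_{j,i}}$ tends to $\norm{\sum_j a_j x_j}$ along $\U$, uniformly on bounded sets of coefficients. Hence an $\epsilon$-embedding into $\B_\U$, or a $(p,\epsilon)$-covering in $\B_\U$, gives one in $\B$ at $\U$-almost every coordinate. We call this \emph{passing to coordinates}.

We need two classical facts.

\begin{theorem}\label{thm:ultra}
If $Y_i$ is an $L^{p_i}$ space for each $i$, and if $\lim_\U p_i = p < \infty$, then the ultraproduct of the spaces $Y_i$ is an $L^p$ space.
\end{theorem}

Indeed, in the real case the ultraproduct is a Banach lattice in which disjoint vectors have disjoint representatives. So its norm is $p$-additive, and the Kakutani--Bohnenblust representation theorem applies \cite{Lacey}. The complex case follows by complexification.

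\begin{theorem}\label{thm:proj}
Let $1 \leq p < \infty$. If $\B^*$ is isometrically isomorphic to the range of a contractive projection on the dual of an $L^p$ space, then $\B$ is an $L^p$ space.
\end{theorem}

For $p > 1$ this follows by duality from the theorem of Ando and Tzafriri that the range of a contractive projection on an $L^q$ space is an $L^q$ space; see \cite{BL} for both fields. For $p = 1$ the hypothesis makes $\B^*$ $1$-injective, and hence a $C(K)$ space \cite{Lacey, Hasumi}. Every predual of a $C(K)$ space is an $L^1$ space \cite{Groth, Sakai}.

We also recall the classification of separable $L^p$ spaces for fixed $p \neq 2$ (see \cite[Theorem 2.1]{BMM}). Two such spaces are isometrically isomorphic exactly when their measure spaces have the same number of atoms and either both or neither are purely atomic.

\subsection{Background from computable analysis}

We follow the conventions of \cite{BMM}. A \emph{presentation} of $\B$ is a sequence whose linear span is dense in $\B$. Its \emph{rational vectors} are the linear combinations of the sequence with coefficients in $\F \cap \Q(i)$. A \emph{name} of the presentation is a function $f \in \N^\N$ that lists the pairs $(v,I)$ in which $v$ is a rational vector and $I$ is a rational open interval containing $\norm{v}$. An \emph{index} is a program that computes the norms of the rational vectors to any requested precision.

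The set of all names and the set of all indices are $\Pi_2^0$. If a class of spaces has a computably presentable member, then its set of names and its set of indices are $\Pi_2^0$-hard, since the output of a correct algorithm can be delayed. See \cite[Section 2.2]{BMM} for these facts.

Completeness for subsets of $\N^\N$ refers to reduction by computable operators. One passes effectively between indices and programs for names, so the results that we prove for names also hold for indices. A relation that a single machine enumerates from the jump $f'$ is $\Sigma_2^0$. A set is \emph{$3$-$\Sigma_3^0$} if it has the form $(Q_0 - Q_1) \cup Q_2$ where each $Q_j$ is $\Sigma_3^0$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Second differences of the norm}

For vectors $x,y$ of a Banach space and $1 \leq p < \infty$, let
\[
\omega^p_x(y) = \tfrac12 \left( \norm{x+y}^p + \norm{x-y}^p \right) - \norm{x}^p,
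\qquad
\Gamma_p(x,y) = \omega^p_x(y) - \norm{y}^p.
\]
The function $\omega^p_x$ is convex, even, and nonnegative. Our first lemma is Clarkson's inequality with a quantitative form of Lamperti's equality case \cite{Lamperti}. A similar sharpening is used in \cite{McNellp}.

\begin{lemma}\label{lm:clarkson}
Let $f,g \in L^q(\Omega)$. Then $\Gamma_q(f,g) \leq 0$ if $q \leq 2$, and $\Gamma_q(f,g) \geq 0$ if $q \geq 2$. Moreover,
\[
|\Gamma_q(f,g)| \geq |q/2 - 1| \, \norm{\min(|f|,|g|)}^q.
\]
In particular, if $q \neq 2$ and $\Gamma_q(f,g) = 0$, then $f$ and $g$ are disjointly supported. If $q > 2$, then in fact
\[
\Gamma_q(f,g) \geq (q/2 - 1) \int \max(|f|,|g|)^{q-2} \min(|f|,|g|)^2.
\]
\end{lemma}

\begin{proof}
For $q \geq 2$ and scalars $a \neq 0$ and $b$, convexity gives
\begin{equation}\label{eq:scalar}
\tfrac12 (|a+b|^q + |a-b|^q) \geq (|a|^2 + |b|^2)^{q/2} \geq |a|^q + \tfrac q2 |a|^{q-2}|b|^2.
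\end{equation}
If $|b| \leq |a|$, then also $|a|^{q-2}|b|^2 \geq |b|^q$. All three inequalities are reversed when $q \leq 2$. Apply them pointwise, with $a$ the larger of $f$ and $g$ in modulus, and integrate.
\end{proof}

The rate at which $\omega^p_x(ty)$ decays detects disjointness. Xie and Zhao \cite{XZ} use such rates to compute the exponent of a space that has an atom.

\begin{lemma}\label{lm:rates}
Let $f,g \in L^q(\Omega)$ with $f \neq 0$, and let $t \to 0^+$.
\begin{enumerate}
\item If $1 \leq p < 2$, then $t^{-p} \omega^p_f(tg)$ tends to $\norm{g \Ind_{\{f = 0\}}}^p$ when $q = p$, and it tends to $0$ when $q > p$.
\item If $p > 2$, $q \geq 2$, $g \neq 0$, and $\omega^p_f(tg) = O(t^p)$, then $f$ and $g$ are disjointly supported and $q \geq p$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $\norm{f} = 1$. Let $a_\pm = \norm{f \pm tg} - 1$. Then $a_+ + a_- \geq 0$, and for each $r \geq 1$,
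\[
\omega^r_f(tg) = \tfrac r2 (a_+ + a_-) + \left( \tfrac{r(r-1)}{4} + o(1) \right)(a_+^2 + a_-^2).
\]
Hence $\omega^r_f(tg) = O(\omega^{r'}_f(tg))$ whenever $r \geq 1$ and $r' > 1$.

(1): If $q = p$, use dominated convergence; the integrand lies between $0$ and $|g|^p$ by the scalar case of Lemma \ref{lm:clarkson}. Suppose $q > p$. Then $\omega^q_f(tg) = O(t^{\min(q,2)})$, by Lemma \ref{lm:clarkson} if $q \leq 2$ and by Taylor's theorem otherwise. So $\omega^p_f(tg) = o(t^p)$.

(2): We have $\omega^q_f(tg) = O(t^p) = o(t^2)$. By (\ref{eq:scalar}), $\omega^q_f(tg) \geq \frac q2 t^2 \int_{f \neq 0} |f|^{q-2}|g|^2$. So the supports are disjoint. Then $\omega^q_f(tg) = t^q \norm{g}^q$, whence $q \geq p$.
\end{proof}

\begin{corollary}\label{cor:embed}
Suppose $\ell^p_2$ embeds isometrically into an $L^q$ space, where $p,q < \infty$.
\begin{enumerate}
\item If $p < 2$, then $q \leq p$. If $p > 2$ and $q \geq 2$, then $q = p$.
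\item If $\ell^q_2$ also embeds isometrically into an $L^p$ space, then $q = p$.
\end{enumerate}
In particular, a Lebesgue space of dimension at least $2$ has only one exponent.
\end{corollary}

\begin{proof}
For (1), apply Lemma \ref{lm:rates} to the images $f,g$ of the basis vectors. They satisfy $\omega^p_f(tg) = t^p$, and if they are disjointly supported then $2^{1/p} = 2^{1/q}$. For (2), suppose by symmetry that $p < q$. The first half of (1) gives $p \geq 2$. The second half, with $p$ and $q$ interchanged, then gives $p = q$.
\end{proof}

\begin{lemma}\label{lm:cubefree}
Every Lebesgue space is cube-free.
\end{lemma}

\begin{proof}
Otherwise, by Theorem \ref{thm:ultra}, $\ell^\infty_\kappa$ is isometric to a subspace of an $L^p$ space. Since $\ell^\infty_\kappa$ is not strictly convex, $p = 1$. By Lemma \ref{lm:clarkson}, unit vectors $u,v$ with $\norm{u \pm v} = 2$ are then disjointly supported. In the real case this applies to any two of $(1,1,1)$, $(1,-1,-1)$, $(-1,1,-1)$, $(-1,-1,1)$, yet these four vectors have sum $0$. In the complex case it applies to $u = (1,1)$ and $v = (1,-1)$, yet $\norm{u + iv} = \sqrt2$.
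\end{proof}

\subsection{Coverings with varying exponent}

\begin{lemma}\label{lm:limit}
Let $T_i : \ell^{p_i}_{n_i} \to \B$ be $\epsilon_i$-embeddings, where $\lim_\U \epsilon_i = 0$ and $\lim_\U p_i = p \in [1,\infty]$. Let $Y$ be the ultraproduct of their domains. Then the maps $T_i$ induce an isometric embedding $T : Y \to \B_\U$ whose range contains every $(x_i)_i \in \B_\U$ with $\lim_\U \dist(x_i, \ran T_i) = 0$. If $p < \infty$, then $Y$ is an $L^p$ space. If $p = \infty$ and $\B$ is cube-free, then $Y$ is an $L^1$ space of dimension at most $2$.
\end{lemma}

\begin{proof}
In view of Theorem \ref{thm:ultra}, only the last assertion needs proof. The norm of $\ell^{p_i}_\kappa$ tends to that of $\ell^\infty_\kappa$, so cube-freeness forces $n_i < \kappa$ for almost all $i$. Hence $Y$ is $\{0\}$, or $\F$, or the real space $\ell^\infty_2$. The last of these is isometrically isomorphic to $\ell^1_2$.
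\end{proof}

Let $A_\B(F,\epsilon)$ be the set of all $q \in [1,\infty)$ for which $F$ is $(q,\epsilon)$-covered. This set is open in $[1,\infty)$, and it shrinks as $F$ grows and $\epsilon$ decreases. Say that $\B$ is \emph{approximable at} $p \in [1,\infty]$ if $p$ belongs to the closure of every $A_\B(F,\epsilon)$ in $[1,\infty]$. The next proof adapts the compactness argument for a fixed exponent \cite{LP}.

\begin{proposition}\label{prop:approx}
For $p < \infty$, a Banach space $\B$ is approximable at $p$ if and only if it is an $L^p$ space. If $\B$ is cube-free and approximable at $\infty$, then it is an $L^1$ space of dimension at most $2$.
\end{proposition}

\begin{proof}
If $\B$ is an $L^p$ space, then approximation by simple functions shows that $p$ belongs to every $A_\B(F,\epsilon)$.

Suppose $\B$ is approximable at $p \in [1,\infty]$. Consider the directed set of triples $i = (F,\epsilon,W)$, where $W$ is a neighborhood of $p$, and let $\U$ be an ultrafilter that contains its tails. For each $i$, choose $p_i \in W \cap A_\B(F,\epsilon)$ and a map $T_i$ that witnesses the covering. Let $Y$ and $T$ be as in Lemma \ref{lm:limit}. The range of $T$ contains the diagonal copy of $\B$, so $T^{-1}$ restricts to an isometric embedding $S : \B \to Y$. This proves the assertion about $p = \infty$.

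Suppose $p < \infty$, so that $Y$ is an $L^p$ space. Define a contraction $R : \B^* \to Y^*$ by
\[
(R\phi)((a_i)_i) = \lim_\U \phi(T_i a_i).
\]
Then $S^*R$ is the identity on $\B^*$. So $R$ is isometric, and $RS^*$ is a contractive projection onto its range. Theorem \ref{thm:proj} completes the proof.
\end{proof}

\begin{lemma}\label{lm:effective}
For rational $q$ and $\epsilon$ and finite sets $F$ of rational vectors, the relations ``$q \in A_\B(F,\epsilon)$'' and ``there is an $\epsilon$-embedding of $\ell^\infty_\kappa$ into $\B$'' are $\Sigma_1^0$, uniformly in a name of a presentation of $\B$.
\end{lemma}

\begin{proof}
The inequalities in Definition \ref{def:cover} are strict and the unit sphere of the domain is compact. So we need only consider maps $T$ that send the basis vectors to rational vectors, and only rational points of their ranges. For such a $T$, the minimum and maximum of $\norm{Ta}$ on the unit sphere can be computed by means of finite nets.
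\end{proof}

Every $A_\B(F,\epsilon)$ includes a set $A_\B(F',\epsilon')$ in which $F'$ consists of rational vectors and $\epsilon'$ is rational. Accordingly, when we count quantifiers we let $F$ and $\epsilon$ range over such values only.

\section{The index set of the Lebesgue spaces}\label{sec:index}

In this section we prove Main Theorem \ref{mthm:index} in the following uniform version.

\begin{theorem}\label{thm:names}
The set of names of presentations of Lebesgue spaces is $d$-$\Sigma_2^0$-complete. For each rational $N \geq 1$, the set of names of presentations of $L^p$ spaces with $p \leq N$ is $\Pi_2^0$-complete.
\end{theorem}

The lower bound rests on the fact that every finite-dimensional space embeds almost isometrically into $\ell^p_n$ for suitable large $n$ and $p$. It is an effective counterpart of the genericity of the Gurari\u{\i} space \cite{CDDK1}. Chains with varying exponents in $(1,2)$ are used for a different purpose in \cite{XZ}.

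For integers $p,n \geq 3$, let
\[
H(p,n) = \{a \in \ell^p_{n+3} : a_{n+1} + a_{n+2} + a_{n+3} = 0\}.
\]
With the usual identifications, $\ell^p_n \subseteq H(p,n) \subseteq \ell^p_{n+3}$.

\begin{lemma}\label{lm:H}
$H(p,n)$ is not a Lebesgue space.
\end{lemma}

\begin{proof}
If it were, its exponent would be $p$ by Corollary \ref{cor:embed}. By Lemma \ref{lm:clarkson}, it would then have a basis of $n+2$ disjointly supported vectors of $\ell^p_{n+3}$. A vector of $H(p,n)$ that uses one of the last three coordinates uses at least two of them. So at most one basis vector does so, and the basis has at most $n+1$ members.
\end{proof}

\begin{lemma}\label{lm:hard}
Let $P \subseteq \N^\N$ be $d$-$\Sigma_2^0$. From $f \in \N^\N$ one can compute a name of a presentation of a Banach space $\B_f$ that is a Lebesgue space if and only if $f \in P$.
\end{lemma}

\begin{proof}
Choose computable predicates $Q$ and $R$ so that $f \in P$ if and only if $Q(f;s)$ holds for finitely many $s$ and $R(f;s)$ holds for infinitely many $s$. We define spaces $V_s = H(p_s,n_s)$ and $2^{-s}$-embeddings $j_s : V_s \to V_{s+1}$ with rational matrices. Let $p_0 = n_0 = 3$. At stage $s$ there are three cases.

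\emph{Case 1:} $Q(f;s)$ holds. Search for integers $p_{s+1} > p_s$ and $n_{s+1} \geq 3$ and a rational $2^{-s}$-embedding $j_s$ of $V_s$ into $\ell^{p_{s+1}}_{n_{s+1}} \subseteq V_{s+1}$. Such data exist: a fine net of norm-one functionals gives a $2^{-s}$-embedding into some $\ell^\infty_n$, and it remains one after we perturb its matrix slightly and replace $\infty$ by a large exponent. As in Lemma \ref{lm:effective}, the search is effective.

\emph{Case 2:} $Q(f;s)$ fails and $R(f;s)$ holds. Let $p_{s+1} = p_s$ and $n_{s+1} = n_s + 3$, and let $j_s$ be the inclusion.

\emph{Case 3:} Otherwise, let $V_{s+1} = V_s$ and let $j_s$ be the identity.

Give $x \in V_s$ the new norm $\lim_t \norm{j_t \cdots j_s x}$, and let $\B_f$ be the completion of the direct limit. The canonical map $V_s \to \B_f$ is a $2^{2-s}$-embedding. So the limit norms can be computed from $f$, and the images of rational bases of the spaces $V_s$ form a presentation that is computable uniformly in $f$.

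If Case 1 occurs infinitely often, then $p_s \to \infty$. Since $\ell^{p_s}_3 \subseteq V_s$, the space $\B_f$ is not cube-free, and by Lemma \ref{lm:cubefree} it is not a Lebesgue space. Otherwise $p_s$ has a final value $p$, and all but finitely many $j_s$ are inclusions. If Case 2 then occurs infinitely often, $\B_f$ is $\ell^p$. If not, $\B_f$ is $H(p,n)$ for some $n$, and Lemma \ref{lm:H} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:names}]
We claim that $\B$ is a Lebesgue space if and only if
\begin{enumerate}
\item $\B$ is cube-free, and
\item every $A_\B(F,\epsilon)$ contains a rational number.
\end{enumerate}
Necessity follows from Lemma \ref{lm:cubefree}, Proposition \ref{prop:approx}, and the openness of $A_\B(F,\epsilon)$. Conversely, (2) implies that the closures of the sets $A_\B(F,\epsilon)$ in $[1,\infty]$ have the finite intersection property. So $\B$ is approximable at some $p \in [1,\infty]$. By (1) and Proposition \ref{prop:approx}, it is a Lebesgue space.

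By Lemma \ref{lm:effective}, (1) is $\Sigma_2^0$ and (2) is $\Pi_2^0$. Being a name is also $\Pi_2^0$. This gives the upper bound, and Lemma \ref{lm:hard} gives the lower bound.

In the same way, $\B$ is an $L^p$ space for some $p \leq N$ if and only if every $A_\B(F,\epsilon)$ contains a rational number in $[1,N]$. This condition is $\Pi_2^0$, and hardness was noted in Section \ref{sec:back}.
\end{proof}

\section{A law on pairs of vectors}\label{sec:law}

The goal of this section is Main Theorem \ref{mthm:law}. Necessity was shown in Section \ref{sec:prelim}. So let $\B$ be a cube-free space in which every pair is covered as in the theorem. We may assume $\dim \B \geq 2$. We first select an exponent $p$ and reduce the theorem to three properties of $L^p$-disjointness. We then verify these properties for $p < 2$ and for $p > 2$.

\subsection{Charts and formal disjointness}

Let $X = \B_\U$, where $\U$ is a nonprincipal ultrafilter on the positive integers. Passing to coordinates shows that $X$ is cube-free.

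\begin{lemma}\label{lm:saturation}\
\begin{enumerate}
\item Any two vectors of $X$ lie in a Lebesgue subspace of $X$.
\item For each $q$, the pairs that lie in an $L^q$ subspace form a closed subset of $X^2$.
\item For each bounded sequence of tuples $(x_1^m, \ldots, x_n^m)$ in $X$, there are $x_1, \ldots, x_n \in X$ so that $\norm{\sum_j a_j x_j} = \lim_{m,\U} \norm{\sum_j a_j x_j^m}$ for all scalars $a_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x = (x_k)_k$ and $y = (y_k)_k$. For (1), choose a $(p_k,1/k)$-covering of $\{x_k,y_k\}$ for each $k$ and apply Lemma \ref{lm:limit}.

For (2), suppose $(x,y)$ is a limit of such pairs. Then $\{x,y\}$ is $(q,1/m)$-covered for every $m$, and hence so is $\{x_k,y_k\}$ for almost all $k$. Let $m(k)$ be the largest $m \leq k$ for which $\{x_k,y_k\}$ is $(q,1/m)$-covered. Then $m(k)$ is defined for almost all $k$ and $\lim_\U m(k) = \infty$. Apply Lemma \ref{lm:limit} again.

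For (3), replace the $m$-th tuple by one of its coordinates, chosen so that the norm of each linear combination changes by at most $\max_j |a_j|/m$. The resulting sequence of tuples of $\B$ represents the required tuple.
\end{proof}

Let $\Lambda$ be the set of all $q \in [1,\infty]$ for which $\ell^q_2$ embeds isometrically into $X$. By Lemma \ref{lm:saturation}, $\Lambda$ is nonempty and closed. If $\Lambda$ meets $[1,2)$, let $p = \min \Lambda$. Otherwise, let $p = \max \Lambda$. In the latter case $p < \infty$: over $\R$ this is because $\ell^\infty_2$ is isometric to $\ell^1_2$, and over $\C$ it is because $X$ is cube-free.

A \emph{chart} for $x,y \in X$ is a Lebesgue subspace that contains $x$ and $y$, identified with a concrete space $L^q(\Omega)$. If its dimension is at most $1$, we take $q = p$. Thus the exponent of every chart belongs to $\Lambda$. If $p = 2$, then every chart is a Hilbert space, and so is $\B$ by the parallelogram law. From now on we assume $p \neq 2$.

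Write $x \perp y$ if $x$ and $y$ are $L^p$-formally disjointly supported in the sense of \cite{BMM}; that is, if
\[
\norm{ax + by}^p = |a|^p \norm{x}^p + |b|^p \norm{y}^p
\]
for all scalars $a,b$. This relation is symmetric, closed, and preserved by scalar multiples, and $x \perp x$ only if $x = 0$. In a chart of exponent $p$ it means that the supports are disjoint. Call $u$ a \emph{component} of $x$ if $u \perp x - u$. Let $[x]$ be the closed linear span of the components of $x$, and let $x^\perp = \{y : x \perp y\}$. Call $x$ \emph{singular} if $x^\perp \neq \{0\}$. Since $p \in \Lambda$, there is a nonzero singular vector. By splitting $y$ along the support of $x$, we see that
\begin{equation}\label{eq:split}
y \in [x] + x^\perp \quad \text{whenever $x,y$ have a chart of exponent $p$.}
\end{equation}
We shall establish the following.
\begin{itemize}
\item[(A)] If $x \perp y$ and $x \perp z$, then $x \perp y + z$.
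\item[(B)] If $u$ is a component of $x$ and $x \perp z$, then $u \perp z$.
\item[(C)] If $x$ is singular, then $X = [x] + x^\perp$.
\end{itemize}
These statements are trivial when $x = 0$, and (B) is trivial when $u \in \{0,x\}$. We ignore such cases below. The next lemma is in the spirit of the theory of $L^p$-projections \cite{Behrends}.

\begin{lemma}\label{lm:ABC}
If {\rm (A)}, {\rm (B)}, and {\rm (C)} hold, then $\B$ is an $L^p$ space.
\end{lemma}

\begin{proof}
By (A), each $v^\perp$ is a closed subspace. Let $x$ be singular. By (B), $u \perp z$ for all $u \in [x]$ and $z \in x^\perp$. So, by (C), there is a projection $P_x$ with range $[x]$ and kernel $x^\perp$, and $P_x w$ is a component of $w$ for every $w$. By (B), $P_x$ maps every $v^\perp$ into itself.

If $y$ is singular, then $[y] = \bigcap_{v \in y^\perp} v^\perp$. For if $w$ is in the intersection and $v = w - P_y w$, then $w \perp v$, so $v \perp v$ by (B), and $v = 0$. Thus $P_x$ preserves both the range and the kernel of $P_y$. Hence all these projections commute.

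We claim that any $y_1, \ldots, y_m \in X$ can be approximated arbitrarily well within an isometric copy of some $\ell^p_n$. If $x$ is nonzero and singular, then $P_x w$ and $w - P_x w$ are singular for every $w$. So we may assume that each $y_j$ is singular. Define recursively
\[
x_j = (1 - P_{x_{j-1}}) \cdots (1 - P_{x_1}) y_j.
\]
These vectors are singular, $x_i \perp x_j$ for $i < j$, and $y_j \in [x_1] + \cdots + [x_j]$. Therefore the $y_j$ can be approximated within the span of a finite set $G$, each member of which is a component of some $x_i$. If $u$ is a component of $x_i$, then $u$ is singular and $u = P_u x_i$. Consider the vectors
\[
\Big( \prod_{u \in G'} P_u \prod_{u \in G - G'} (1 - P_u) \Big) x_i \qquad (G' \subseteq G,\ 1 \leq i \leq m).
\]
Their span includes $G$. Any two of them are related by $\perp$: for different $i$ this follows from (B), and for different $G'$ one lies in some $[u]$ and the other in $u^\perp$. By (A) they span an isometric copy of some $\ell^p_n$, which proves the claim.

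Passing to coordinates, we find that every finite subset of $\B$ is $(p,\epsilon)$-covered for every $\epsilon$. Now apply Proposition \ref{prop:approx}.
\end{proof}

\subsection{Exponents below $2$}

Suppose $p < 2$, so that every chart has exponent at least $p$. We write $\omega_x$ for $\omega^p_x$ in the rest of this section.

\begin{lemma}\label{lm:small}
If $x$ is singular, then $x,y$ have a chart of exponent $p$ for every $y \in X$. Moreover {\rm (B)} and {\rm (C)} hold, and {\rm (A)} holds if $p > 1$.
\end{lemma}

\begin{proof}
For $x \neq 0$, let
\[
\sigma_x(y) = \lim_{t \to 0^+} \left( t^{-p} \omega_x(ty) \right)^{1/p}.
\]
By Lemma \ref{lm:rates}, this equals $\norm{y \Ind_{\{x = 0\}}}$ in a chart of exponent $p$, and it equals $0$ in any other chart. Thus $\sigma_x$ is absolutely homogeneous. Since $\sigma_x^p$ is convex, $\sigma_x$ is a seminorm. Also, $\sigma_x(y) \leq \norm{y}$, with equality if and only if $x \perp y$. Let $K_x$ be the kernel of $\sigma_x$. If $y \notin K_x$, then every chart for $x,y$ has exponent $p$, and $y \Ind_{\{x \neq 0\}} \in K_x$. It follows that $\sigma_x(y) = \dist(y,K_x)$ for all $y$.

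If $x$ is singular, then $K_x$ is a proper subspace and so has dense complement. Lemma \ref{lm:saturation}(2) now gives the first assertion, and (C) follows from (\ref{eq:split}).

For (B), let $x = u + v$ where $u \perp v$ and $u,v \neq 0$. Since $v$ is singular, the first assertion and Lemma \ref{lm:clarkson} give $\Gamma_p(u \pm tw, v) \leq 0$ for all $w$ and $t$. Averaging over the sign and subtracting $\Gamma_p(u,v) = 0$, we obtain
\[
\omega_x(tw) + \omega_{u-v}(tw) \leq 2 \omega_u(tw).
\]
Hence $K_u \subseteq K_x$, and so $\sigma_x \leq \sigma_u$. If $x \perp z$, then $\sigma_u(z) = \norm{z}$, and so $u \perp z$.

Finally, let $p > 1$. Every chart is smooth, so $X$ is smooth. Let $u^*$ be the unique norming functional of a nonzero $u \in X$. If $u \perp y$, then $\norm{u + \lambda y}$ is least at $\lambda = 0$, and so $u^*(y) = 0$. Let $y,z \in x^\perp$ be nonzero, and take a chart of exponent $p$ for $x$ and $y + z$. By (B), $u^*(y+z) = 0$ for every nonzero $u = x\Ind_E$ in this chart. That is,
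\[
\int_E |x|^{p-2} \overline{x} \, (y+z) = 0
\]
for every measurable subset $E$ of the support of $x$. So $y+z$ vanishes on that support, which proves (A).
\end{proof}

When $p = 1$ we replace smoothness by a cancellation argument. Arguments of this kind are familiar from the study of intersection properties of balls; see Lima \cite{Lima}.

\begin{lemma}\label{lm:one}
If $p = 1$, then {\rm (A)} holds.
\end{lemma}

\begin{proof}
Write $u \leq w$ if $\norm{u} + \norm{w - u} = \norm{w}$. We use three observations.
\begin{itemize}
\item[(i)] If $u \leq w$, then $w^\perp \subseteq u^\perp$, and every functional that norms $w$ also norms $u$. Both statements follow from the triangle inequality.
\item[(ii)] If $y$ is singular and $\norm{y + c} = \norm{y} + \norm{c}$, then there is a vector $d$ so that $y - d \leq y$, $c - d \leq c$, and $y - d \perp c - d$. Indeed, $y,c$ have a chart of exponent $1$, in which $c/y > 0$ on their common support. At each point, let $d$ be whichever of $y,c$ has the smaller modulus.
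\item[(iii)] If $u,v \neq 0$ and $\norm{u + \zeta v} = \norm{u} + \norm{v}$ for two different unimodular scalars $\zeta$, then $u \perp v$. Indeed, a chart for $u,v$ is not strictly convex and so has exponent $1$. On the common support $\zeta v/u > 0$ for both values of $\zeta$, so this set is null.
\end{itemize}

\emph{Step 1: $X$ does not contain unit vectors $e_1, \ldots, e_4$ with sum $0$ so that $\norm{e_j \pm e_k} = 2$ for all $j \neq k$.} Suppose it does. If $\F = \R$, let $g_j = (e_1 + e_{j+1})/2$ for $j = 1,2,3$. Each vector $\pm g_1 \pm g_2 \pm g_3$ is one of the $\pm e_k$, so $\norm{\sum_j a_j g_j} \leq \max_j |a_j|$. Suppose the maximum is $|a_1|$. The two vectors $a_1g_1 \pm (a_2g_2 + a_3g_3)$ have average $a_1g_1$, which has norm $|a_1|$, so equality holds. Thus $X$ contains $\ell^\infty_3$, a contradiction.

If $\F = \C$, let $b = e_1 - e_4$ and $c = e_2 - e_3$. Then $b + c = 2(e_1 + e_2)$ and $b - c = 2(e_1 + e_3)$, so $b \perp c$ by (iii). Hence $\norm{e_1 + ie_2 - ie_3 - e_4} = 4$. With $g = e_1 + ie_2$, this gives $\norm{g} = 2$ and $\norm{g - ie_3} = 3$. Interchanging $e_3$ and $e_4$ gives $\norm{g - ie_4 - e_3} = 4$, and so $\norm{g - e_3} = 3$. By (iii), $\norm{g + e_3} = 3$. But $g + e_3 = (i-1)e_2 - e_4$ has norm at most $1 + \sqrt2$.

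\emph{Step 2: {\rm (A)} holds when $y \perp z$.} Let $w = y + z$ with $y,z$ nonzero, and suppose that $x \perp w$ fails. Since $x$ is singular, $x,w$ have a chart of exponent $1$, and their supports overlap there. Let $0 < \epsilon < 1$. Choose a set $E$ of positive measure in the common support, and a scalar $\zeta$, so that $|w - \zeta x| \leq \epsilon |w|$ on $E$. Let
\[
b = w\Ind_E, \qquad b' = \zeta x \Ind_E, \qquad c = w - b.
\]
After rescaling we have $\norm{b} = 1$ and $\norm{b - b'} \leq \epsilon$. By (B), $b' \perp y$ and $b' \perp z$.

A functional that norms $w$ also norms $y$, $z$, and $c$. So (ii) applies to $y$ and $c$, and yields $y' = y - d$ and $c' = c - d$. The same functional norms $c'$. So (ii) applies to $z$ and $c'$, and yields $z' = z - d'$ and $c'' = c' - d'$. The four vectors
\[
e_1 = y', \qquad e_2 = z', \qquad e_3 = -b, \qquad e_4 = -c''
\]
have sum $0$. By (i), we have $y' \perp z'$, all of $y',z',b$ belong to $(c'')^\perp$, and $y',z' \in (b')^\perp$. Therefore
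\[
\norm{e_j \pm e_k} \geq \norm{e_j} + \norm{e_k} - 2\epsilon \qquad (j \neq k).
\]
If $\{j,k,l,m\} = \{1,2,3,4\}$, then $\norm{e_j + e_k} = \norm{e_l + e_m}$, and so
\[
\big| \norm{e_j} + \norm{e_k} - \norm{e_l} - \norm{e_m} \big| \leq 2\epsilon.
\]
Combining this with the same inequality with $k$ and $l$ interchanged gives $|\norm{e_j} - \norm{e_m}| \leq 2\epsilon$. So all four norms are within $2\epsilon$ of $1$. Letting $\epsilon \to 0$ and applying Lemma \ref{lm:saturation}(3), we contradict Step 1.

\emph{Step 3: the general case.} Let $y,z \in x^\perp$ with $x \neq 0$. Then $y$ is singular, so $y,z$ have a chart of exponent $1$. In it, $y + z$ is a limit of finite sums of disjointly supported vectors, each a multiple of a component of $y$ or of $z$. By (B) every summand belongs to $x^\perp$. By Step 2 and induction, so does every such sum. Since $x^\perp$ is closed, $x \perp y + z$.
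\end{proof}

\subsection{Exponents above $2$}

Now suppose $p > 2$, so that every chart has exponent in $[2,p]$. In particular, $X$ is smooth. The main difficulty is to show that the exponent cannot drift as a pair of vectors is perturbed. We do so by constructing contractive projections from the following lemma.

\begin{lemma}\label{lm:J}
Let $q > 2$. For $x \in X$, let $Jx \in X^*$ be $\norm{x}^{q-1}$ times the norming functional of $x$, with $J0 = 0$. If $u,v$ are disjointly supported vectors of a chart of exponent $q$, then $J(u+v) = Ju + Jv$ on all of $X$.
\end{lemma}

\begin{proof}
It suffices to prove that $J(u + tv) + J(u - tv) = 2Ju$ when $u,v$ are unit vectors and $t > 0$. For then, since $J$ is odd and positively homogeneous, every disjointly supported pair satisfies both $J(u+v) + J(u-v) = 2Ju$ and $J(u+v) - J(u-v) = 2Jv$.

Fix $w \in X$, and for real $t$ let
\[
\phi(t) = \frac{d}{ds}\Big|_{s=0} \norm{u + tv + sw}^q = q \re J(u+tv)(w), \qquad \chi(t) = \frac{\phi(t) + \phi(-t)}{2}.
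\]
We must show that $\chi$ is constant. Let $(\lambda,\mu)$ be $(1,0)$ or $(0,1)$. For small real $s \neq 0$, choose a chart for
\[
f = u + s\lambda w, \qquad g = v + s\mu w.
\]
Let $r = r(s)$ be its exponent, let $\eta = r - q$, and let $\gamma_s(t) = \Gamma_r(f,tg)$ for $t > 0$. If $r_0$ is a cluster point of $r(s)$ as $s \to 0$, then $\ell^q_2$ embeds isometrically into an $L^{r_0}$ space by Theorem \ref{thm:ultra}. So $r_0 = q$ by Corollary \ref{cor:embed}. Thus $\eta \to 0$. Unless we say otherwise, the asymptotic statements below are for $s \to 0$ with $t$ fixed.

\emph{Step 1: an expansion in $X$.} We have $\norm{f + tg}^q = 1 + |t|^q + s(\lambda + \mu t)\phi(t) + o(s)$. Raising this to the power $r/q$ gives
\begin{equation}\label{eq:X}
\begin{split}
\norm{f + tg}^r = 1 + |t|^q &+ \frac{\eta}{q}(1 + |t|^q)\log(1 + |t|^q) \\
&+ s(\lambda + \mu t)\phi(t) + o(|s| + |\eta|).
\end{split}
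\end{equation}
Expanding $\norm{tg}^r$ in the same way, we obtain
\begin{equation}\label{eq:gamma}
\gamma_s(t) = \eta D(t) + s\psi(t) + o(|s| + |\eta|),
\end{equation}
where $\psi$ does not depend on $s$ and
\[
D(t) = \tfrac1q (1 + t^q)\log(1 + t^q) - t^q \log t.
\]
When $(\lambda,\mu) = (1,0)$, we have $\psi(t) = \chi(t) - \chi(0)$. Note that $D > 0$ on $(0,1]$, and that $D(t) = o(t^m)$ as $t \to 0^+$ for every $m < q$.

\emph{Step 2: an expansion in the chart.} Let $h(a,b) = \max(|a|,|b|)^{r-2}\min(|a|,|b|)^2$, and let $I_s = \int h(f,g)$. The second derivative of $z \mapsto |z|^r$ has norm at most $r(r-1)|z|^{r-2}$. Apply Taylor's theorem to $|f + tg|^r$, about $f$ where $|g| \leq |f|$ and about $tg$ elsewhere. Since $\min(|a|,|b|)^r \leq h(a,b)$, we get, for real $t \neq 0$,
\begin{equation}\label{eq:chart}
\norm{f + tg}^r = \norm{f}^r + |t|^r \norm{g}^r + A_s t + B_s \sgn(t)|t|^{r-1} + O(I_s),
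\end{equation}
where $A_s$ and $B_s$ do not depend on $t$. In particular, $\gamma_s(t) = O(I_s)$.

Fix $m$ with $\max(2,q-2) < m < q$. As a function of $\log|b|$, $\log h(a,b)$ is piecewise linear with slopes $2$ and $r-2$. So $h(a,tb) \geq t^m h(a,b)$ when $0 < t \leq 1$ and $s$ is small. By Lemma \ref{lm:clarkson}, $\gamma_s(t) \geq (r/2 - 1)t^m I_s$. Hence $I_s = O(\gamma_s(1))$, and there is a $c > 0$ so that
\[
\gamma_s(t) \geq c\, t^m \gamma_s(1) \geq 0
\]
for all $t \in (0,1]$ and all small $s$.

\emph{Step 3: $I_s = o(s)$.} Choose $t_0 \in (0,1)$ so small that $\theta = D(t_0)/D(1)$ satisfies $2\theta \leq c\,t_0^m$. Then both $\gamma_s(1)$ and $\gamma_s(t_0) - 2\theta\gamma_s(1)$ are nonnegative. When they are expanded by (\ref{eq:gamma}), the coefficients of $\eta$ are $D(1) > 0$ and $-D(t_0) < 0$. It follows that $\eta = O(s)$. Since $D(t_0) - \theta D(1) = 0$, we now have
\[
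0 \leq \theta\gamma_s(1) \leq \gamma_s(t_0) - \theta\gamma_s(1) = s\big(\psi(t_0) - \theta\psi(1)\big) + o(s).
\]
As $s$ takes both signs, its coefficient is $0$. Hence $\gamma_s(1) = o(s)$, and so $I_s = o(s)$.

\emph{Step 4: comparison of the two perturbations.} Take $(\lambda,\mu) = (1,0)$. Since $\gamma_s(t) = o(s)$ for every $t > 0$, (\ref{eq:gamma}) shows that $\eta/s$ converges and that $\chi(t) - \chi(0)$ is a constant multiple of $D(t)$. In particular, $\chi(t) - \chi(0) = o(t^{q-2})$ as $t \to 0^+$.

Now take $(\lambda,\mu) = (0,1)$, and compare the parts of (\ref{eq:X}) and (\ref{eq:chart}) that are odd in $t$. For each $t > 0$ we get
\[
\chi(t) = \lim_{s \to 0} \left( \frac{A_s}{s} + \frac{B_s}{s}\, t^{r-2} \right).
\]
The cases $t = 1$ and $t = 2$ show that $A_s/s$ and $B_s/s$ converge. So $\chi(t) = A + Bt^{q-2}$ for constants $A$ and $B$. By the previous paragraph, $A = \chi(0)$ and $B = 0$.
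\end{proof}

\begin{lemma}\label{lm:large}
If $p > 2$, then {\rm (A)}, {\rm (B)}, and {\rm (C)} hold.
\end{lemma}

\begin{proof}
No chart has exponent above $p$. So Lemma \ref{lm:rates}(2) shows that, for $x \neq 0$,
\[
x \perp y \quad \Longleftrightarrow \quad \omega_x(ty) = O(t^p) \text{ as } t \to 0^+.
\]
Property (A) now follows from the convexity of $\omega_x$.

Given $a,b \in X$ with a chart of exponent $q$, Lemma \ref{lm:clarkson} and the inequality $q \leq p$ give
\begin{align*}
\left( \tfrac12 \norm{a+b}^p + \tfrac12 \norm{a-b}^p \right)^{1/p}
&\geq \left( \tfrac12 \norm{a+b}^q + \tfrac12 \norm{a-b}^q \right)^{1/q} \\
&\geq (\norm{a}^q + \norm{b}^q)^{1/q} \geq (\norm{a}^p + \norm{b}^p)^{1/p}.
\end{align*}
So $\Gamma_p \geq 0$ on $X^2$. Let $x = u + v$ with $u \perp v$. Averaging $\Gamma_p(u + tz, v + tz) \geq 0$ with the same inequality for $-t$, we obtain $\omega_x(2tz) \geq 2\omega_u(tz) + 2\omega_v(tz)$. This proves (B).

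For (C), let $x \perp z$ be unit vectors. They violate the parallelogram law. Let $y$ be so close to $z$ that $x,y$ also violate it and $\norm{y - z} < 1/2$. Take a chart for $x,y$; its exponent $q$ exceeds $2$. Choose disjointly supported unit vectors $e_1, \ldots, e_n$ of this chart whose span $V$ contains $x$ and a vector $y'$ with $\norm{y' - z} < 1/2$. (Use multiples of components of $x$ and of $y\Ind_{\{x = 0\}}$.) Define a projection of $X$ onto $V$ by
\[
\pi w = \sum_j (Je_j)(w)\, e_j.
\]
If $\pi w = \sum_j a_j e_j$, then $J(\pi w) = \sum_j |a_j|^{q-2}\overline{a_j}\, Je_j$ by Lemma \ref{lm:J}. Hence
\[
\norm{\pi w}^q = \sum_j |a_j|^q = J(\pi w)(w) \leq \norm{\pi w}^{q-1}\norm{w}.
\]
So $\pi$ is contractive. Therefore $\norm{\pi z - y'} < 1/2 < \norm{y'}$, and $\pi z \neq 0$. Also $\omega_x(t\pi z) \leq \omega_x(tz) = t^p$, since $\pi x = x$. By Lemma \ref{lm:rates}(2), applied in this chart, $q = p$. By (\ref{eq:split}), the subspace $[x] + x^\perp$ contains every $y$ near $z$. So it is all of $X$.
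\end{proof}

\begin{proof}[Proof of Main Theorem \ref{mthm:law}]
Necessity and the case $p = 2$ were treated above. If $p \neq 2$, then Lemmas \ref{lm:small}, \ref{lm:one}, and \ref{lm:large} establish (A), (B), and (C). By Lemma \ref{lm:ABC}, $\B$ is an $L^p$ space.
\end{proof}

\begin{corollary}\label{cor:JvN}
Suppose $1 < p < \infty$, or $p = 1$ and $\F = \C$. If any two vectors of a Banach space $\B$ lie in an $L^p$ subspace of $\B$, then $\B$ is an $L^p$ space.
\end{corollary}

\begin{proof}
By strict convexity or by Lemma \ref{lm:cubefree}, no $L^p$ space contains $\ell^\infty_2$ isometrically. So $\B$ is cube-free by Theorem \ref{thm:ultra}. By Main Theorem \ref{mthm:law}, it is an $L^q$ space for some $q$. If $\dim \B \geq 2$, then $q = p$ by Corollary \ref{cor:embed}(2).
\end{proof}

\section{Arbitrary exponents and isometric isomorphism}\label{sec:isom}

We turn to Main Theorem \ref{mthm:isom}. Its proof uses two lemmas. The first compares exponents without computing them.

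\begin{lemma}\label{lm:common}
Let $\B_0$ and $\B_1$ be Banach spaces, and consider all the sets
\[
A_{\B_0}(F_0,\epsilon) \cap A_{\B_1}(F_1,\epsilon).
\]
\begin{enumerate}
\item Let $N \geq 1$ be an integer. Each of these sets contains a rational number in $[1,N]$ if and only if $\B_0,\B_1$ are $L^p$ spaces for a common $p \leq N$.
\item Suppose $\B_0,\B_1$ are Lebesgue spaces. Each of these sets contains a rational number if and only if $\B_0,\B_1$ are $L^p$ spaces for a common $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sets are open, and a common exponent belongs to all of them. Conversely, by compactness the two spaces are approximable at a common point of $[1,N]$, or of $[1,\infty]$ in case (2). Apply Proposition \ref{prop:approx}. If the common point is $\infty$, then by Lemma \ref{lm:cubefree} both are $L^1$ spaces.
\end{proof}

Call a Lebesgue space \emph{regular} if its dimension is at least $3$ and it is not a Hilbert space. Both ``the dimension is at least $n$'' and ``the parallelogram law fails'' are $\Sigma_1^0$ in a name, so regularity is $\Sigma_1^0$ among Lebesgue spaces.

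\begin{lemma}\label{lm:atoms}
Among names $f$ of presentations of regular Lebesgue spaces $\B = L^p(\Omega)$, the relation ``$\Omega$ has at least $k$ atoms'' is $\Sigma_2^0$ and the relation ``$\Omega$ is purely atomic'' is $\Pi_3^0$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:approx} and Corollary \ref{cor:embed}, $\B$ is approximable only at $p$. So, for rational $r \geq 1$, we have $p \leq r$ if and only if every $A_\B(F,\epsilon)$ contains a rational $q \leq r$. The same holds with both inequalities reversed. These conditions are $\Pi_2^0$, so $f'$ computes $p$ uniformly.

For $x \in \B$, let $\beta(x)$ be the supremum of $\min(\norm{x\Ind_E}, \norm{x - x\Ind_E})$ over all measurable sets $E$. We claim that
\begin{equation}\label{eq:beta}
\beta(x) = \sup_{\norm{u} < \norm{x} + 1} \left[ \min(\norm{u}, \norm{x-u}) - \left( \frac{|\Gamma_p(u, x-u)|}{|p/2 - 1|} \right)^{1/p} \right].
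\end{equation}
The vectors $u = x\Ind_E$ give one inequality. Given any $u$, let $E = \{|u| > |x-u|\}$. Then $|u - x\Ind_E| = \min(|u|,|x-u|)$, and Lemma \ref{lm:clarkson} gives the other inequality.

By continuity we may restrict (\ref{eq:beta}) to rational $u$. The bracket is a computable function of $p \neq 2$ and of four norms, each at most $3\norm{x} + 2$. By effective uniform continuity, $f'$ can find a rational number that, when substituted for $p$, changes all the brackets by less than any prescribed amount. The resulting supremum is left-c.e.\ in $f$. Hence $f'$ uniformly computes $\beta$ on the rational vectors.

Let $M$ consist of $0$ and all vectors that are supported on a single atom. We claim that
\[
\beta(x) \leq \dist(x,M) \leq 2\beta(x).
\]
The first inequality holds because, on any given atom, one of $x\Ind_E$ and $x - x\Ind_E$ vanishes. For the second, let $\nu$ be the measure with density $|x|^p$. Let $\tau$ be its total mass, and let $m$ be the largest mass of an atom, or $0$ if there is none. Then $\dist(x,M)^p = \tau - m$. By first exhausting the nonatomic part of $\nu$ and then adding atoms one at a time, we find a set $E$ with $|\nu(E) - \tau/2| \leq m/2$. So $\beta(x)^p \geq (\tau - m)/2$.

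Now $\Omega$ has at least $k$ atoms exactly when $M$ contains $k$ linearly independent vectors. By the claim, this holds exactly when there are rational $x_1, \ldots, x_k$ so that
\[
\min_{\sum_j |a_j| = 1} \Big\| \sum_j a_j x_j \Big\| > 2\max_j \beta(x_j).
\]
This condition is c.e.\ in $f'$, and so is $\Sigma_2^0$. Likewise, $\Omega$ is purely atomic exactly when the span of $M$ is dense. This holds exactly when, for every rational $x$ and $\epsilon > 0$, there are $n$ and rational $x_1, \ldots, x_n$ so that $\norm{x - \sum_j x_j} + \sum_j \beta(x_j) < \epsilon$. This condition is $\Pi_3^0$.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{mthm:isom}]
(1): Hardness holds because $\F$ is a computably presentable $L^p$ space. Suppose that no $L^p$ space of dimension at least $2$ is computably presentable. Then the index set consists of the indices of spaces of dimension at most $1$, and it is $\Pi_2^0$. Otherwise, fix a computable presentation of such a space $\B_0$ and an integer $N > p$. Since $p$ is the only exponent of $\B_0$, a space $\B_1$ is an $L^p$ space if and only if the condition in Lemma \ref{lm:common}(1) holds. By Lemma \ref{lm:effective}, that condition is $\Pi_2^0$.

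(2): Let $C(f,g)$ assert the following.
\begin{itemize}
\item Both $f$ and $g$ name presentations of Lebesgue spaces.
\item These spaces have a common exponent and the same dimension.
\item If both are regular, then their measure spaces have the same number of atoms.
\end{itemize}
The first clause is $d$-$\Sigma_2^0$ by Theorem \ref{thm:names}. Given the first, the second is $\Pi_2^0$ by Lemma \ref{lm:common}, and the third is $\Pi_3^0$ by Lemma \ref{lm:atoms}. So $C$ is $\Pi_3^0$. By Lemma \ref{lm:atoms}, there is also a $\Sigma_3^0$ predicate $E$ that holds of a name of a Lebesgue space exactly when the space is regular and not purely atomic.

If $C(f,g)$ holds and one of the spaces is not regular, then the two spaces are isometrically isomorphic. For regular spaces we use the classification recalled in Section \ref{sec:back}. Thus the isometric isomorphism problem is $C(f,g) \wedge (E(f) \leftrightarrow E(g))$. Its complement is
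\[
\big[ (E(f) \vee E(g)) \wedge \neg (E(f) \wedge E(g)) \big] \vee \neg C(f,g),
\]
which is $3$-$\Sigma_3^0$.

Hardness is supplied by \cite[Lemma 7.2]{BMM}. For any computable $p \neq 2$ and any $3$-$\Sigma_3^0$ set $P$, that lemma computes from $f$ names of two $L^p$ space presentations whose spaces are isometrically isomorphic if and only if $f \notin P$.
\end{proof}

\section{Conclusion}\label{sec:conc}

Not knowing the exponent adds exactly one $\Sigma_2^0$ condition to the problem of recognizing a Lebesgue space, and it adds nothing to the complexity of the isometric isomorphism problem. The additional condition is cube-freeness. Once it is imposed, a law on pairs of vectors forces both a single exponent and the structure of an $L^p$ space.

We have not described the spaces that satisfy this law without being cube-free. Over $\R$ they include the Gurari\u{\i} space, in which every pair can even be covered with $p = 1$, because every real normed plane embeds isometrically into $L^1[0,1]$. It would be interesting to know whether, over $\C$, they are all preduals of $L^1$ spaces.

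\begin{thebibliography}{99}

\bibitem{Behrends}
E. Behrends et al., \emph{$L^p$-structure in real Banach spaces}, Lecture Notes in Math., vol. 613, Springer, 1977.

\bibitem{BL}
S. J. Bernau and H. E. Lacey, \emph{The range of a contractive projection on an $L_p$-space}, Pacific J. Math. \textbf{53} (1974), 21--41.

\bibitem{BMM}
T. A. Brown, T. H. McNicholl, and A. G. Melnikov, \emph{On the complexity of classifying Lebesgue spaces}, J. Symb. Log. \textbf{85} (2020), 1254--1288. Numbering follows arXiv:1906.12209.

\bibitem{CDDK1}
M. C\'uth, M. Dole\v{z}al, M. Doucha, and O. Kurka, \emph{Polish spaces of Banach spaces}, arXiv:1912.03994.

\bibitem{CDDK2}
M. C\'uth, M. Dole\v{z}al, M. Doucha, and O. Kurka, \emph{Polish spaces of Banach spaces. Complexity of isometry and isomorphism classes}, arXiv:2204.06834.

\bibitem{GK}
S. S. Goncharov and J. F. Knight, \emph{Computable structure and non-structure theorems}, Algebra and Logic \textbf{41} (2002), 351--373.

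\bibitem{Groth}
A. Grothendieck, \emph{Une caract\'erisation vectorielle-m\'etrique des espaces $L^1$}, Canad. J. Math. \textbf{7} (1955), 552--561.

\bibitem{Hasumi}
M. Hasumi, \emph{The extension property of complex Banach spaces}, T\^ohoku Math. J. (2) \textbf{10} (1958), 135--142.

\bibitem{Heinrich}
S. Heinrich, \emph{Ultraproducts in Banach space theory}, J. Reine Angew. Math. \textbf{313} (1980), 72--104.

\bibitem{JvN}
P. Jordan and J. von Neumann, \emph{On inner products in linear, metric spaces}, Ann. of Math. (2) \textbf{36} (1935), 719--723.

\bibitem{Lacey}
H. E. Lacey, \emph{The isometric theory of classical Banach spaces}, Springer, 1974.

\bibitem{Lamperti}
J. Lamperti, \emph{On the isometries of certain function-spaces}, Pacific J. Math. \textbf{8} (1958), 459--466.

\bibitem{Lima}
\AA. Lima, \emph{Intersection properties of balls in spaces of compact operators}, Ann. Inst. Fourier (Grenoble) \textbf{28} (1978), no. 3, 35--65.

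\bibitem{LP}
J. Lindenstrauss and A. Pe{\l}czy\'nski, \emph{Absolutely summing operators in $\mathcal{L}_p$-spaces and their applications}, Studia Math. \textbf{29} (1968), 275--326.

\bibitem{McNellp}
T. H. McNicholl, \emph{Computable copies of $\ell^p$}, Computability \textbf{6} (2017), 391--408.

\bibitem{McNexp}
T. H. McNicholl, \emph{Computing the exponent of a Lebesgue space}, arXiv:1912.13087.

\bibitem{Sakai}
S. Sakai, \emph{$C^*$-algebras and $W^*$-algebras}, Springer, 1971.

\bibitem{Sipos}
A. Sipo\c{s}, \emph{Proof mining in $L^p$ spaces}, arXiv:1609.02080.

\bibitem{XZ}
R. Xie and X. Zhao, \emph{Computable presentations of separable Lebesgue spaces}, arXiv:2610.30565, 2026.

\end{thebibliography}

\end{document}
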